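# Identification of Latent Causal Models from One Intervention per Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In causal representation learning, $n$ causally related variables are seen only through an unknown nonlinear mixing, and both the variables and their graph are to be recovered. For nonparametric models this is known to be possible from two perfect interventions per variable. Von Kügelgen et al. proved that one generic intervention per variable suffices when $n=2$, and conjectured that it suffices for every $n$. We prove the conjecture. Following Sadeghi and Soo, we derive a graph from the interventional family instead of positing one, with density ratios standing in for the unobserved variables. No differentiability, faithfulness or parametric form is needed: for any positive continuous mechanisms, Gaussian interventions with almost every vector of means identify the model among all nonparametric competitors. We also treat interventions on several unknown targets at once. For smooth mechanisms and $n\ge2$, such a design is generically identifying if and only if its target matrix has rank $n$.

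*MSC classification:* 62H22, 62D20.

*Keywords:* causal graphs, causal representation learning, density ratios, identifiability, interventional distributions.

## 1. Introduction

The variables on which an experiment acts are often not the ones that are recorded. A biologist may perturb a regulatory process in a cell and record only an image of the cell. The image is an unknown function of several such processes, and these influence one another. One would like to recover the processes, and the causal graph among them, from the distributions of the images under different perturbations.

This is the problem of interventional causal representation learning. In its nonparametric form, $n$ latent variables follow a Bayesian network with an unknown graph and unknown mechanisms, and are mixed by an unknown invertible map. Von Kügelgen et al. [17] showed that the model is identified by a pair of perfect stochastic interventions on each variable. For $n=2$, they showed that the observational distribution and one intervention per variable suffice under a genericity condition, and they conjectured that this extends to every $n$. Varıcı et al. [14] removed the need to know which interventions are paired. They listed as open problems the reduction from two interventions per variable, and the treatment of interventions with several targets.

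We settle both problems using an idea of Sadeghi and Soo [12]. They take a family containing one interventional distribution per variable as the primitive object, and *derive* a graph from it. The derived arrows occur in every structural causal model that generates the family, and under their edge-cause condition the model has no other arrows. This suits a question of identifiability, because an object derived from the family is common to all competing explanations of the data.

Their definitions refer to conditional independence among the variables, which are unavailable here. However, the density ratio of each interventional distribution to the observational one is observable and is unaffected by the mixing. We derive the graph from these ratios first, and recover the variables afterwards.

### 1.1. Key results

We define the derived graph in Section 3 and show that it is contained in the graph of every model generating the family (Proposition 3). Suppose that one generating model has exactly this graph and that its interventions are nowhere locally trivial. Then that model is unique, up to relabelling and reparametrizing the individual variables (Theorem 6).

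Both conditions are generic. Fix *any* positive continuous mechanisms, and take each intervention from a one-parameter exponential family with a strictly increasing statistic. Then the conditions hold for Lebesgue-almost every choice of the $n$ parameters (Theorem 12). This proves the conjecture of [17]. If the condition on the graph is dropped, there are at most $n$! solutions, and this bound is attained (Theorem 10 and Example 11).

For interventions on unknown sets of variables, the targets, the graph and the variables are generically identified whenever the target matrix has rank $n$ (Theorem 15 and Proposition 16). If the rank is smaller, every smooth model with nowhere locally trivial interventions has uncountably many inequivalent competitors (Theorem 18).

### 1.2. Related works

The closest works are [17] and Wendong et al. [18]. The bivariate genericity condition of [17] compares the laws of one density ratio in two environments, and our definition of direct cause reduces to this comparison when $n=2$. Wendong et al. prove that one perfect intervention per variable suffices when the graph and the targets are *known* and everything is differentiable. Our Theorem 5 is a derivative-free version of their result that needs only a common causal order. Its last step, which turns a triangular map into a coordinatewise one, is an argument used in [2, 17, 18].

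With an unknown graph, one intervention per variable was known to suffice for linear mixing [13, 16] and for linear Gaussian latent variables [4]. Yao et al. [20] give a nonparametric result with one intervention per variable. They assume that it is known which environments share each invariance, and that every transformation involving further latent coordinates breaks that invariance. Ng et al. [10] allow general environments and mixing. They require additive or heteroscedastic noise and a number of environments that grows with the moral graph, and they identify each variable up to mixing with certain parents.

For several unknown targets we use the intervention model of Varıcı et al. [15]. They prove that a target matrix of rank $n$ suffices when the mixing is linear and the noise is additive. We remove both restrictions and prove a converse. The idea of taking rational combinations of environments comes from their work, but our criterion for selecting the combinations is different. Logarithmically many environments can suffice for linear models [7], or when the same unit is observed with and without intervention [5]. Theorem 18 rules this out for nonparametric models with unpaired data.

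### 1.3. Structure of the manuscript

Section 2 fixes the setting, and Section 3 defines the derived graph. Section 4 proves identifiability, and Section 5 shows that its conditions are generic. Section 6 deals with several unknown targets. Section 7 discusses the scope of the results. Two technical proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Laplace transforms and analytic functions

We use two standard facts.

**(L1)** For a positive Borel measure $\nu$ on $\mathbb R^m$, the set where $\theta\mapsto\int e^{\theta\cdot y}\,d\nu(y)$ is finite is convex. On the interior of that set, the transform is real analytic and may be differentiated under the integral. Two measures whose transforms are finite and equal on a nonempty open set coincide [3, Chapters 1 and 2].

**(L2)** A real analytic function on a connected open subset of $\mathbb R^m$ either vanishes identically or has a zero set of Lebesgue measure zero [8].

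We write $h_*\mu$ for the image of a measure $\mu$ under a map $h$. A *box* is a product of intervals of positive length.

### 2.2. Latent causal models

Let $V=\{1,\dots,n\}$. For a directed acyclic graph (DAG) on $V$, we write $\mathrm{pa}(k)$ and $\mathrm{an}(k)$ for the parents and the proper ancestors of $k$. A total order of $V$ is *valid* if parents precede their children.

Observations take values in a topological space $\mathcal X$, for example an $n$-dimensional surface in $\mathbb R^d$. A *model* $\mathcal M=(Z,G,p,q)$ on $\mathcal X$ consists of:

1. a homeomorphism $Z=(Z_1,\dots,Z_n):\mathcal X\to\mathbb R^n$, whose inverse is the *mixing*;
2. a DAG $G$ on $V$;
3. for each $k$, a positive, jointly continuous conditional density $p_k(z_k\mid z_{\mathrm{pa}(k)})$, called a *mechanism*, which depends on each parent coordinate;
4. for each $k$, a positive continuous density $q_k$ on $\mathbb R$, called an *intervention*.

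The dependence requirement in item 3 only removes idle arrows, and it is implied by faithfulness. By invariance of domain, $\mathcal X$ determines $n$.

For $S\subseteq V$, let $P_{\mathrm{do}(S)}$ be the law on $\mathcal X$ under which $Z$ has density
$$
\prod_{j\in S}q_j(z_j)\prod_{j\notin S}p_j(z_j\mid z_{\mathrm{pa}(j)}). \tag{1}
$$
The *observational distribution* is $P=P_{\mathrm{do}(\varnothing)}$. We say that $\mathcal M$ *generates* the family
$$
\mathcal P=(P,P_{\mathrm{do}(1)},\dots,P_{\mathrm{do}(n)}).
$$
This notation does not assume that the targets are known. Labels of latent variables are arbitrary, so each model may name a variable after the environment that targets it. The position of that variable in the graph is unknown.

Two models are *equivalent* if there are a graph isomorphism $\pi:G\to G'$ and homeomorphisms $\psi_k$ of $\mathbb R$ with $Z'_{\pi(k)}=\psi_k(Z_k)$ for all $k$. No data can resolve this ambiguity. When $Z'\circ Z^{-1}$ is a diffeomorphism, so are the $\psi_k$, and this is the equivalence of [17].

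**Lemma 1.** *Let $A,S\subseteq V$ satisfy $\mathrm{pa}(j)\subseteq A$ for all $j\in A\setminus S$. Under $P_{\mathrm{do}(S)}$, the density of $Z_A$ is the product of the factors of (1) indexed by $A$.*

*Proof.* Integrate out the variables outside $A$ in the reverse of a valid order. When its turn comes, each of them occurs only in its own factor, which integrates to one. ∎

### 2.3. Responsive models

Put
$$
R_k(z)=\frac{q_k(z_k)}{p_k(z_k\mid z_{\mathrm{pa}(k)})}.
$$
We call $\mathcal M$ *responsive* if, for every $k$, there is no open box in $\mathbb R^n$ on which $R_k$ does not depend on $z_k$.

**Remark 2.** For differentiable densities, [17] assumes that $\partial R_k/\partial z_k\ne0$ everywhere, and [18] assumes this almost everywhere. Either assumption implies responsiveness. Some condition of this kind is needed, as shown in [18]: on a region where all the $R_k$ are constant, one can apply a measure-preserving map without changing the data. ◇

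## 3. The causal graph derived from density ratios

Let $\mathcal P$ be generated by some model. Since $P$ has full support, the derivative
$$
r_k=\frac{dP_{\mathrm{do}(k)}}{dP}
$$
has at most one continuous version. In every generating model that version is $R_k\circ Z$. Thus the functions $r_k:\mathcal X\to(0,\infty)$ depend only on $\mathcal P$.

By (1), the family also determines every joint intervention:
$$
dP_{\mathrm{do}(S)}=\Big(\prod_{j\in S}r_j\Big)\,dP. \tag{2}
$$
Identities of this kind are well known; see, for example, [1].

For $i\ne k$, we call $i$ a *direct cause* of $k$, and write $i\in\mathrm{dcause}(k)$, if
$$
r_k\text{ has different laws under }P_{\mathrm{do}(V\setminus\{k\})}\text{ and }P_{\mathrm{do}(V\setminus\{i,k\})}.
$$
As in Woodward's notion of direct cause [19], all the remaining variables are controlled by intervention. By (2), those experiments need not be carried out. The *derived graph* $G(\mathcal P)$ has an arrow $i\to k$ whenever $i\in\mathrm{dcause}(k)$.

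**Proposition 3 (Direct causes are parents).** *In every model generating $\mathcal P$, we have $\mathrm{dcause}(k)\subseteq\mathrm{pa}(k)$ for all $k$.*

*Proof.* Suppose that $i\notin\mathrm{pa}(k)$. Under both measures in the definition, all parents of $k$ are intervened on and $k$ is not. By Lemma 1, the vector $(Z_{\mathrm{pa}(k)},Z_k)$ has density $p_k\prod_{j\in\mathrm{pa}(k)}q_j$ under both. The ratio $r_k$ is a function of this vector. ∎

Borrowing the term from [12], we say that a model satisfies the *edge-cause condition* if every parent is a direct cause. Equivalently, $G=G(\mathcal P)$.

**Remark 4 (A numerical test).** Define
$$
\Delta_{ik}=\int\sqrt{r_k}\,dP_{\mathrm{do}(V\setminus\{k\})}-\int\sqrt{r_k}\,dP_{\mathrm{do}(V\setminus\{i,k\})}. \tag{3}
$$
By (2), $r_k$ has mean one under both measures, so both integrals lie in $(0,1]$. If $\Delta_{ik}\neq0$, then $i\in\mathrm{dcause}(k)$. Theorem 12 shows that, generically, the nonzero entries $\Delta_{ik}$ are exactly the arrows of $G$. ◇

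## 4. Identifiability from single interventions

### 4.1. Models with a common valid order

**Theorem 5 (One model per order).** *Let $\mathcal M$ and $\mathcal M'$ generate the same family, and let $\mathcal M$ be responsive. Suppose that some order is valid for both $G$ and $G'$. Then $G=G'$, and $Z'_k=\psi_k(Z_k)$ for homeomorphisms $\psi_k$ of $\mathbb R$.*

*Proof.* Number the nodes in the common order, so that $R_k$ and $R'_k$ depend only on the first $k$ coordinates. The homeomorphism $h=Z'\circ Z^{-1}$ satisfies
$$
R_k=R'_k\circ h,\qquad k\in V. \tag{4}
$$

We argue by induction on $k$. Suppose that $h_j(z)=\psi_j(z_j)$ for all $j<k$, with each $\psi_j$ a homeomorphism. Write $z=(a,t,w)\in\mathbb R^{k-1}\times\mathbb R\times\mathbb R^{n-k}$ and $\psi(a)=(\psi_j(a_j))_{j<k}$. Then $h$ maps the slice $\{a\}\times\mathbb R^{n-k+1}$ homeomorphically onto $\{\psi(a)\}\times\mathbb R^{n-k+1}$.

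*Step 1: on a dense set of slices, the ratios are nowhere constant.* For an open interval $J$ with rational endpoints, consider the set of $a$ such that $R_k(a,\cdot)$ is constant on $J$. This set is closed, and by responsiveness it has empty interior. Baire's theorem gives a dense set $D\subseteq\mathbb R^{k-1}$ such that, for $a\in D$, the function $R_k(a,\cdot)$ is constant on no open interval.

For $a\in D$, the same holds for $R'_k(\psi(a),\cdot)$. Indeed, suppose that it were constant on an open interval $J'$. By (4), $R_k(a,t)$ would be constant on the nonempty open set $\{(t,w):h_k(a,t,w)\in J'\}$, which is impossible.

*Step 2: $h_k$ does not depend on $w$.* Fix $a\in D$ and $t\in\mathbb R$. The set $\{h_k(a,t,w):w\in\mathbb R^{n-k}\}$ is connected, and by (4) the function $R'_k(\psi(a),\cdot)$ is constant on it. By Step 1 it is a single point. Since $D$ is dense and $h$ is continuous, $h_k=h_k(a,t)$ for all $a$.

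The same argument applies to $h^{-1}$, using the dense set $\psi(D)$. Hence $g_a=h_k(a,\cdot)$ is a homeomorphism of $\mathbb R$, with inverse $(h^{-1})_k(\psi(a),\cdot)$. The function $g_a(1)-g_a(0)$ is continuous in $a$ and never zero. So the maps $g_a$ are either all increasing or all decreasing.

*Step 3: $h_k$ does not depend on $a$.* By (2), the measure $Q=P_{\mathrm{do}(V)}$ is the same in both models. Under $Q$, both $Z$ and $Z'$ have independent coordinates. Let $F_k$ and $F'_k$ be the distribution functions of $q_k$ and $q'_k$, which are continuous and strictly increasing.

The variable $Z'_k$ is independent of $Z'_{<k}=\psi(Z_{<k})$, and hence of $Z_{<k}$. In the increasing case, it follows that for each $y$ and almost every $a$,
$$
F'_k(y)=Q(Z'_k\le y\mid Z_{<k}=a)=F_k\big(g_a^{-1}(y)\big).
$$
The outer equality extends to all $a$ by continuity. Thus $g_a=(F'_k)^{-1}\circ F_k$ for all $a$. In the decreasing case, we obtain $g_a=(F'_k)^{-1}\circ(1-F_k)$. This completes the induction.

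Finally, $\mathrm{pa}(k)$ is the set of $j\neq k$ such that $R_k$ depends on $z_j$. Since $h$ acts coordinatewise, (4) gives $G=G'$. ∎

### 4.2. Uniqueness of the generating model

The derived graph supplies the common order that Theorem 5 needs.

**Theorem 6 (One intervention per variable suffices).** *Let $\mathcal M$ be responsive and satisfy the edge-cause condition. Then every model generating the same family is equivalent to $\mathcal M$.*

*Proof.* Let $\mathcal M'$ generate the same family $\mathcal P$. By Proposition 3 applied to $\mathcal M'$, the graph $G=G(\mathcal P)$ is a subgraph of $G'$. Any valid order of $G'$ is therefore valid for $G$, and Theorem 5 applies. ∎

Neither condition is imposed on the competitor $\mathcal M'$. The same proof works if, for each arrow $i\to k$ of $G$, there is merely a directed path from $i$ to $k$ in $G(\mathcal P)$.

Under the monotonicity assumed in [17], the variables are given by a Rosenblatt transform [11] of the ratios.

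**Corollary 7 (A formula for the variables).** *In Theorem 6, suppose also that each $R_j$ is strictly monotone in $z_j$ for all values of the other coordinates. Let $A=\mathrm{an}(k)$ in $G(\mathcal P)$. Let $H_k(\cdot\mid r_A)$ be the conditional distribution function of $r_k$ given $r_A=(r_j)_{j\in A}$ under $P_{\mathrm{do}(k)}$. Then $H_k(r_k\mid r_A)$ equals $F_k(Z_k)$ almost surely, or equals $1-F_k(Z_k)$ almost surely.*

*Proof.* The map $z_A\mapsto(R_j(z))_{j\in A}$ is continuous, triangular and injective, so $r_A$ and $Z_A$ generate the same $\sigma$-field. By Lemma 1, under $P_{\mathrm{do}(k)}$ the variable $Z_k$ is independent of $Z_A$ and has distribution function $F_k$. Given $Z_A$, the ratio $r_k$ is a strictly monotone function of $Z_k$. By continuity, the direction of monotonicity does not depend on $Z_A$. ∎

**Remark 8 (The observational distribution need not be labelled).** Let $n\ge2$ and let the model be responsive. Then $P$ is the only member $Q$ of the family such that
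$$
\int\frac{dQ'}{dQ}\,\frac{dQ''}{dQ}\,dQ=1
$$
for any two distinct other members $Q'$ and $Q''$. It has this property by (2). For $Q=P_{\mathrm{do}(i)}$, $Q'=P$ and $Q''=P_{\mathrm{do}(j)}$, the integral is $\int r_i^{-1}\,dP_{\mathrm{do}(j)}$. This exceeds one by Jensen's inequality, because $r_i$ is nonconstant and has mean one under $P_{\mathrm{do}(j)}$. ◇

### 4.3. Families without the edge-cause condition

Responsiveness is a property of the family. We prove this in the Appendix.

**Lemma 9.** *If one model generating $\mathcal P$ is responsive, then all are.*

**Theorem 10 (Finitely many solutions).** *A family generated by a responsive model has at most $n!$ inequivalent generating models.*

*Proof.* Each generating model has a valid order. By Lemma 9 and Theorem 5, two models that share a valid order are equivalent. ∎

The next example attains the bound. In particular, the edge-cause condition cannot be deleted from Theorem 6.

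**Example 11 (Every order occurs).** Let $\mathcal X=(-1,1)^n$ and $g(t)=3t^2-1$, so that $\int_{-1}^1g(t)\,dt=\int_{-1}^1t\,g(t)\,dt=0$. For $A\subseteq V$, put
$$
w_A(x)=1+n^{-2}\sum_{i<j,\ i,j\in A}g(x_i)g(x_j).
$$
This is positive, since each product is at least $-2$. Let $P$ have density $2^{-n}w_V$, and let $dP_{\mathrm{do}(k)}=(1+x_k)\,dP$. The marginal density of $x_A$ under $P$ is $2^{-|A|}w_A$.

Fix any order of $V$, and let $B$ be the set of predecessors of $k$. Under $P$, the conditional density of $x_k$ given $x_B$ is
$$
c_k(t\mid x_B)=\tfrac12\big(1+\lambda(x_B)g(t)\big),\qquad \lambda(x_B)=\frac{\sum_{j\in B}g(x_j)}{n^2\,w_B(x)}.
$$
The function $(1+t)\,c_k(t\mid x_B)$ is also a probability density in $t$. With $\Phi$ the standard normal distribution function, define $Z_k$ by
$$
\Phi(Z_k)=\int_{-1}^{x_k}(1+t)\,c_k(t\mid x_B)\,dt=\frac{(1+x_k)^2}{4}+\frac{\lambda(x_B)}2\int_{-1}^{x_k}(1+t)g(t)\,dt.
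$$

Then $Z$ is a triangular diffeomorphism onto $\mathbb R^n$. Under $P$, the conditional density of $Z_k$ given $Z_B$ is $p_k=\Phi'(z_k)/(1+x_k)$, where $x_k$ is regarded as a function of $z_{B\cup\{k\}}$. Take $q_k=\Phi'$, and take as parents of $k$ those members of $B$ on which $p_k$ depends. This gives a responsive model with $r_k=1+x_k$, so it generates the family.

The function $\lambda$ depends on every $x_j$ with $j\in B$, as one sees by setting the other coordinates equal to a zero of $g$. Hence $Z_k$ depends on exactly the coordinates in $B\cup\{k\}$. The collection of these $n$ sets is invariant under equivalence and determines the order. The $n!$ orders therefore give pairwise inequivalent models. ◇

## 5. Generic interventions

Fix $Z$, $G$ and $p$. For each $k$, consider the interventions
$$
q_k^{\theta_k}(t)=b_k(t)\exp\{\theta_kT_k(t)-\kappa_k(\theta_k)\},\qquad\theta_k\in\Theta_k. \tag{5}
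$$
Here $b_k$ is positive and continuous, and $T_k$ is continuous and strictly increasing. The set $\Theta_k$ is a nonempty open interval on which the normalizer $\kappa_k$ is finite. Put $\Theta=\prod_k\Theta_k$.

**Theorem 12 (Generic identifiability).** *For Lebesgue-almost every $\theta\in\Theta$, the model $(Z,G,p,q^\theta)$ is responsive, and $\Delta_{ik}\ne0$ for every arrow $i\to k$ of $G$. For these $\theta$, every model generating the same family is equivalent to it, whether or not the interventions of that model have the form (5).*

*Proof.* *Responsiveness.* Fix $k$ and an open box with rational corners. Suppose that $R_k$ does not depend on $z_k$ there, for two values $\theta_k$ and $\theta'_k$. Taking the quotient shows that $(\theta_k-\theta'_k)T_k$ is constant on an interval, so $\theta_k=\theta_k'$. Hence only countably many values of each $\theta_k$ violate responsiveness.

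*The arrows.* Fix an arrow $i\to k$. By (1) and (3), $\Delta_{ik}=A(\theta)-B(\theta)$, where
$$
A(\theta)=\int\sqrt{p_k\,q_k^{\theta_k}}\;\prod_{j\ne k}q_j^{\theta_j}\,dz,\qquad
B(\theta)=\int\sqrt{p_k\,q_k^{\theta_k}}\;p_i\prod_{j\ne i,k}q_j^{\theta_j}\,dz.
$$
Up to positive analytic normalizing factors, these are Laplace transforms of positive measures. They are finite on $\Theta$ by Remark 4, and so they are analytic by (L1). By (L2), it is enough to show that $A-B$ does not vanish identically.

Suppose that it does. Since $B$ does not involve $\theta_i$, the function $A$ does not depend on $\theta_i$. Fix $\theta_i^0\in\Theta_i$, and define
$$
c(z)=\int\sqrt{p_k(z_k\mid z_{\mathrm{pa}(k)})}\;q_i^{\theta_i^0}(z_i)\,dz_i.
$$
We regard $c$ as a function from $\mathbb R^n$ to $(0,\infty]$ that does not depend on $z_i$. By Tonelli's theorem, replacing $\sqrt{p_k}$ with $c$ in the integral $A(\theta)$ has the same effect as replacing $\theta_i$ with $\theta_i^0$. It therefore leaves the value unchanged. Cancelling the normalizing factors, we obtain
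$$
\int e^{\theta\cdot\tau(z)}\sqrt{p_k}\;b(z)\,dz=\int e^{\theta\cdot\tau(z)}\,c(z)\,b(z)\,dz<\infty,\qquad\theta\in\Theta.
$$
Here $b=\sqrt{b_k}\prod_{j\neq k}b_j$, and $\tau$ has coordinates $\tau_k(z)=T_k(z_k)/2$ and $\tau_j(z)=T_j(z_j)$ for $j\ne k$.

The map $\tau$ is a homeomorphism onto an open box. By (L1), the measures $\sqrt{p_k}\,b\,dz$ and $c\,b\,dz$ are therefore equal, and $\sqrt{p_k}=c$ almost everywhere. So, for almost every $(z,t)$, replacing $z_i$ with $t$ does not change $p_k$. By continuity this holds for all $(z,t)$, which contradicts $i\in\mathrm{pa}(k)$.

The last assertion follows from Remark 4 and Theorem 6. ∎

**Corollary 13 (Gaussian interventions).** *For every $n$, every mixing, every DAG, all mechanisms and all $\sigma_1,\dots,\sigma_n>0$, the interventions $q_k=N(\mu_k,\sigma_k^2)$ identify the model for almost every $\mu\in\mathbb R^n$.*

*Proof.* In (5), take $b_k(t)=e^{-t^2/(2\sigma_k^2)}$ and $T_k(t)=t/\sigma_k^2$. ∎

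**Remark 14 (Arbitrary interventions).** Given any model, take $b_k=q_k$ and $T_k=\arctan$. Theorem 12 then says that almost every member of this $n$-parameter family of bounded perturbations is identified. The family passes through the given model at $\theta=0$. Together with Theorem 6, this establishes the conjecture of [17], without its assumptions of differentiability, faithfulness and monotone ratios. ◇

## 6. Concurrent interventions with unknown targets

A *design* is a list $S_1,\dots,S_K$ of subsets of $V$. Its *rank* is the rank of the $K\times n$ target matrix, whose rows are the indicator vectors $1_{S_e}$. We now observe
$$
P,\ P_{\mathrm{do}(S_1)},\ \dots,\ P_{\mathrm{do}(S_K)},
$$
where $P$ is labelled and the sets $S_e$ are unknown. As in [15], variable $k$ receives the same intervention $q_k$ whenever it is targeted.

### 6.1. Designs of full rank

We derive the single interventions from the data, just as we derived the graph. For $a\in\mathbb R^n$, let
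$$
\Lambda(a)=\int\prod_{j\in V}r_j^{a_j}\,dP\in(0,\infty].
$$
By (2), $\Lambda=1$ on $\{0,1\}^n$. We call the model *unaliased* if $\Lambda(a)\ne1$ for every other $a\in\mathbb Q^n$.

**Theorem 15 (Full rank suffices).** *Let $\mathcal M$ be responsive and unaliased, and let it satisfy the edge-cause condition. Let $S_1,\dots,S_K$ have rank $n$. Suppose that a model $\mathcal M'$ and a design $S'_1,\dots,S'_K$ give the same observed distributions. Then $\mathcal M'$ is equivalent to $\mathcal M$, through a permutation $\pi$ with $S'_e=\pi(S_e)$ for all $e$.*

*Proof.* Let $\ell_j=\log R_j\circ Z$ and $\ell'_j=\log R'_j\circ Z'$. The functions $\ell_j$ are linearly independent. Indeed, in a nontrivial relation, let $k$ be the last node in a valid order that has a nonzero coefficient. Then $R_k$ would not depend on $z_k$, contrary to responsiveness.

The continuous versions of the observed log density ratios satisfy
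$$
L_e:=\log\frac{dP_{\mathrm{do}(S_e)}}{dP}=\sum_{j\in S_e}\ell_j=\sum_{j\in S'_e}\ell'_j. \tag{6}
$$
Let $\mathcal L$ be the span of $L_1,\dots,L_K$ over $\mathbb Q$. By the rank assumption, $(\ell_j)_{j\in V}$ is a basis of $\mathcal L$. The space $\mathcal L$ also lies in the rational span of the $n$ functions $\ell'_j$, so these form a basis too.

Now consider the set
$$
\mathcal C=\Big\{L\in\mathcal L:\int e^L\,dP=1\Big\},
$$
which is determined by the data. Since $\mathcal M$ is unaliased, $\mathcal C$ consists of exactly the $2^n$ subset sums of the $\ell_j$. By (2) for $\mathcal M'$, it contains the $2^n$ distinct subset sums of the $\ell'_j$. So the two collections of subset sums coincide.

For either basis, the basis elements are precisely the nonzero members of $\mathcal C$ that are not a sum of two nonzero members of $\mathcal C$. Hence $\ell'_{\pi(j)}=\ell_j$ for some permutation $\pi$, and (6) gives $S_e'=\pi(S_e)$. After relabelling by $\pi$, the two models generate the same family $\mathcal P$, and Theorem 6 applies. ∎

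To show that these hypotheses are generic, we add a second parameter to (5):
$$
q_k^{\eta}(t)=b_k(t)\exp\{\eta_1T_k(t)+\eta_2T_k(t)^2-\kappa_k(\eta)\},\qquad\eta\in\Omega_k.
$$
Here $\Omega_k\subseteq\mathbb R^2$ is a nonempty open convex set on which $\kappa_k$ is finite. Gaussian interventions with free means and variances are an example.

**Proposition 16.** *Fix any $Z$, $G$ and $p$. For almost every parameter in $\prod_k\Omega_k$, the model is responsive and unaliased, and it satisfies the edge-cause condition.*

*Proof.* The set where responsiveness fails is a countable union of relatively closed sets, and each set $\{\Delta_{ik}=0\}$ is measurable. We may therefore fix all the second parameters, apply Theorem 12, and use Fubini's theorem. This gives responsiveness and the edge-cause condition almost everywhere.

Since $\mathbb Q^n$ is countable, it remains to fix $a\notin\{0,1\}^n$ and show that $\Lambda(a)\neq1$ almost everywhere. Choose $k$ with $\alpha:=a_k\notin\{0,1\}$, and fix the parameters of all the other nodes. Write $\tau=(T_k,T_k^2)$. As a function of the parameter $\eta$ of node $k$,
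$$
\Lambda(a)=\int\prod_jq_j^{a_j}p_j^{1-a_j}\,dz=e^{-\alpha\kappa_k(\eta)}\int e^{\alpha\eta\cdot\tau(t)}\,d\nu(t),
$$
where $\nu$ is a positive measure on $\mathbb R$ that does not depend on $\eta$.

The set of $\eta\in\Omega_k$ where this is finite is convex, so its boundary is null. Suppose that $\Lambda(a)=1$ on a set of positive measure. By (L1) and (L2), the identity
$$
\log\int e^{\alpha\eta\cdot\tau}\,d\nu=\alpha\,\kappa_k(\eta) \tag{7}
$$
then holds on a nonempty open set.

Let $\nu_\eta$ be the probability measure proportional to $e^{\alpha\eta\cdot\tau}\,d\nu$. Taking gradients in (7) and dividing by $\alpha$ shows that $T_k$ and $T_k^2$ have the same means under $\nu_\eta$ and $q_k^\eta$. So $T_k$ has the same variance $v>0$ under both. Differentiating (7) twice in $\eta_1$ now gives $\alpha^2v=\alpha v$, contrary to $\alpha\notin\{0,1\}$. Fubini's theorem completes the proof. ∎

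The next example shows that Theorem 15 can fail for aliased models.

**Example 17.** Let $n=4$, let $G$ have no arrows, and take $p_k=N(0,1)$ and $q_k=N(1,1)$. The six two-element subsets of $V$ form a design of rank four. Under $P_{\mathrm{do}(S)}$, we have $Z\sim N(1_S,I)$.

Let $O$ be the reflection in the hyperplane orthogonal to $(1,1,-1,-1)$. It exchanges $1_{\{1,2\}}$ and $1_{\{3,4\}}$, and it fixes the other four indicator vectors. Thus $Z'=OZ$ explains the same data, with two target sets exchanged. Each $Z'_k$ depends on all four coordinates of $Z$. ◇

### 6.2. Designs of deficient rank

A model is *smooth* if all $p_k$ and $q_k$ are infinitely differentiable. The following converse is proved in the Appendix. It does not require the observational distribution to be among the data.

**Theorem 18 (Full rank is necessary).** *Let $n\ge2$, and let $\mathcal M$ be smooth and responsive. Let $S_0,\dots,S_K\subseteq V$ have empty intersection, and suppose that the vectors $1_{S_e}-1_{S_{e'}}$ do not span $\mathbb R^n$. Then uncountably many pairwise inequivalent smooth models have the same distributions $P_{\mathrm{do}(S_0)},\dots,P_{\mathrm{do}(S_K)}$ as $\mathcal M$.*

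**Corollary 19 (Characterization of identifying designs).** *Let $n\ge2$, and fix any mixing, any DAG and any smooth mechanisms. For Gaussian interventions with almost every choice of means and variances, the following holds for every design. The observational distribution and the distributions of the design determine the model up to equivalence if and only if the design has rank $n$.*

*Proof.* Combine Theorem 15, Proposition 16, and Theorem 18 with $S_0=\varnothing$. ∎

**Remark 20.** Applied to the $n$ singletons, Theorem 18 shows that $P$ cannot be omitted from Theorem 6. This contrasts with the observed-variable setting of [12], where the graph is derived without $P$.

The competitors in Theorem 18 alter only the mixing and the mechanism of one childless node, which may acquire new parents. The theorem is therefore consistent with the result of [18] that $n-1$ interventions suffice when the graph is known to be empty. ◇

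## 7. Summary and discussion

We have derived a causal graph from the density ratios of an interventional family, without reference to any latent coordinates. Every model of the data contains this graph, and a responsive model is determined by any one of its valid orders. Together with the genericity results, these facts show that one intervention per variable identifies a nonparametric latent causal model. The same holds for any design of rank $n$ with unknown targets, and for smooth models no smaller rank suffices.

The results concern distributions, and we give no finite-sample rates. They do reduce estimation to functionals of density ratios, through (3) and Corollary 7. The edge-cause condition is sufficient and cannot simply be deleted, but we do not claim that it is necessary for each individual model.

Our proofs use the factorization (1), so they do not cover the cycles and hidden confounders allowed in [12]. Nor do they cover imperfect interventions, or concurrent interventions whose laws change from one environment to another.

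## Appendix

We use the Poincaré–Miranda theorem [6]. It states that a continuous map from a compact box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $j$, its $j$th coordinate has opposite signs on the two faces perpendicular to the $j$th axis.

*Proof of Lemma 9.* Let $\mathcal M$ be responsive, and let $\mathcal M'$ generate the same family. Suppose that some $R'_k$ does not depend on $z'_k$ on an open box, whose preimage in $\mathcal X$ we call $U$. Let $B$ and $C$ be the predecessors and the successors of $k$ in a valid order of $G'$. On $U$, each $r_j$ with $j\in B\cup\{k\}$ is a continuous function of $Z'_B$. Hence, on $Z(U)$,
$$
R:=(R_1,\dots,R_n)=g\circ\Psi,\qquad\Psi=(Z'_B,r_C)\circ Z^{-1},
$$
where $\Psi$ takes values in $\mathbb R^{n-1}$, and both $\Psi$ and $g$ are continuous.

Number the nodes in a valid order of $G$, and take an open box $I_1\times\dots\times I_n\subseteq Z(U)$. For $j=n,n-1,\dots,1$, proceed as follows. By responsiveness, there are $a\in I_1\times\dots\times I_{j-1}$ and $s_j<t_j$ in $I_j$ with $R_j(a,s_j)\ne R_j(a,t_j)$. Choose $c_j$ strictly between these two values. Then shrink $I_1,\dots,I_{j-1}$ around $a$ until $R_j(\cdot,s_j)-c_j$ and $R_j(\cdot,t_j)-c_j$ have constant opposite signs on their product.

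On the compact box $E=\prod_j[s_j,t_j]$, the function $R_j-c_j$ now has opposite signs on the two $j$th faces. By compactness, its absolute value on those faces exceeds $2\delta$, for some $\delta>0$ and all $j$. Work in the maximum norm. By the Poincaré–Miranda theorem, every continuous map within $\delta$ of $R$ on $E$ attains every value within $\delta$ of $(c_1,\dots,c_n)$.

By the Weierstrass theorem, there is a polynomial map $\tilde g:\mathbb R^{n-1}\to\mathbb R^n$ within $\delta$ of $g$ on $\Psi(E)$. The image of $\tilde g\circ\Psi$ then contains a cube. But the image of $\tilde g$ has Lebesgue measure zero, a contradiction. ∎

The next proof moves mass along one coordinate at a time, a classical device [9].

*Proof of Theorem 18.* Number the nodes in a valid order, so that $n$ has no children, and write $y=(z_1,\dots,z_{n-1})$. Let $\mu_e$ be the law of $Z$ under $P_{\mathrm{do}(S_e)}$. Its density is $g_e(y)q_n$ if $n\in S_e$, and $g_e(y)p_n$ otherwise, where $g_e$ is the product of the first $n-1$ factors in (1).

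We construct a diffeomorphism $h$ of $\mathbb R^n$ and a positive smooth conditional density $p'_n(z_n\mid y)$ such that
$$
h_*\mu_e\text{ has density }
\begin{cases}g_e\,q_n,&n\in S_e,\\ g_e\,p'_n,&n\notin S_e.\end{cases} \tag{8}
$$
Given these, put $Z'=h\circ Z$, replace $p_n$ with $p'_n$, and take as parents of $n$ the coordinates of $y$ on which $p'_n$ depends. The resulting model has the required distributions.

If $n$ belongs to no $S_e$, take $h(z)=(y,z_n+\varepsilon z_1)$ and $p'_n=p_n(z_n-\varepsilon z_1\mid z_{\mathrm{pa}(n)})$. Distinct values of $\varepsilon$ give inequivalent models. Otherwise, since the sets have empty intersection, we may number them so that $n\notin S_0$ and $n\in S_1$.

*Step 1: local coordinates.* Let $W$ be the span of the vectors $1_{S_e}-1_{S_{e'}}$, and let $W_0=\{w\in W:w_n=0\}$. Then $\dim W_0=\dim W-1\le n-2$. For $w\in W_0$, the function $L_w=\sum_jw_j\log R_j$ depends only on $y$.

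Apply the constant rank theorem to the functions $L_w$, with $w$ in a basis of $W_0$, near a point where their derivative has maximal rank. This gives an open set $U\subseteq\mathbb R^{n-1}$ with smooth coordinates $(u,s)\in\mathbb R^{n-2}\times\mathbb R$, in which every $L_w$ with $w\in W_0$ depends only on $u$.

The ratio $\rho=d\mu_0/d\mu_1$ equals $g_0/(g_1R_n)$. By responsiveness, $\partial\rho/\partial z_n\ne0$ at some point of $U\times\mathbb R$. Hence $(u,s,\rho)$ are smooth coordinates on a neighbourhood of that point, and we may take their range to be an open box. Let $f$ be the density of $\mu_1$ in these coordinates.

*Step 2: two transports.* Choose nonzero smooth functions $\alpha(u)$, $\beta(s)$ and $\gamma(\rho)$, compactly supported in the corresponding factors of the box, with
$$
\int\beta(s)\,ds=\int\gamma(\rho)\,d\rho=\int\rho\,\gamma(\rho)\,d\rho=0.
$$
For example, take $\beta$ and $\gamma$ to be the first and second derivatives of bump functions. If $n=2$, put $\alpha=1$. For small $\varepsilon>0$, the function $\tilde f=f+\varepsilon\alpha\beta\gamma$ is positive. Let $\tilde\mu$ have density $\tilde f$ in the box and agree with $\mu_1$ elsewhere.

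Choose $s_0$ and $\rho_0$ in the box, to the left of the supports of $\beta$ and $\gamma$. Define $h_1(u,s,\rho)=(u,s',\rho)$ and $h_2(u,s,\rho)=(u,s,\rho')$ by
$$
\int_{s_0}^{s'}\tilde f(u,t,\rho)\,dt=\int_{s_0}^{s}f(u,t,\rho)\,dt,\qquad
\int_{\rho_0}^{\rho'}f(u,s,t)\,dt=\int_{\rho_0}^{\rho}\tilde f(u,s,t)\,dt.
$$
Since $\int\beta=\int\gamma=0$, both maps are well defined and equal the identity outside a compact subset of the box. By the implicit function theorem they are smooth diffeomorphisms, and we extend them by the identity to $\mathbb R^n$. By construction, $(h_1)_*\mu_1=\tilde\mu$ and $(h_2)_*\tilde\mu=\mu_1$.

Put $h=h_2\circ h_1$. Then $h$ preserves $\mu_1$. It also preserves $u$, and hence every $L_w$ with $w\in W_0$.

*Step 3: verification of (8).* If $n\in S_e$, then $d\mu_e=e^{L_w}\,d\mu_1$ with $w=1_{S_e}-1_{S_1}\in W_0$. Therefore $h_*\mu_e=\mu_e$.

Next, $h_1$ preserves $\rho$, so $(h_1)_*\mu_0=\rho\,\tilde\mu$. Since $\int\rho\gamma=0$, this measure has the same $y$-marginal as $\rho\,\mu_1=\mu_0$. The map $h_2$ preserves $y$, so $h_*\mu_0$ also has $y$-marginal $g_0$.

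Define $p'_n$ to be the density of $h_*\mu_0$ divided by $g_0$. It is smooth and positive, and it equals $p_n$ outside a compact set. Thus $\int(p'_n-p_n)\,dz_n$ is continuous in $y$ and vanishes almost everywhere, so it vanishes everywhere. Hence $p'_n$ is a conditional density.

If $n\notin S_e$, then $d\mu_e/d\mu_0=g_e/g_0=e^{L_w}$ with $w=1_{S_e}-1_{S_0}\in W_0$. This function is invariant under $h$, so $h_*\mu_e$ has density $g_ep'_n$. This proves (8).

*Step 4: inequivalence.* Write $h^\varepsilon$ for the map just constructed. Suppose that $\varepsilon$ and $\varepsilon'$ give equivalent models. Then $h^\varepsilon\circ(h^{\varepsilon'})^{-1}$ acts coordinatewise, up to a permutation, and it is the identity outside a compact set. Since $n\ge2$, we can fix any one coordinate and send the others to infinity, which shows that it is the identity everywhere.

So $h^\varepsilon=h^{\varepsilon'}$. The $s$-coordinate of $h$ determines $h_1$, and hence $\tilde f$. Therefore $\varepsilon=\varepsilon'$. ∎
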